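\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\bone}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On graphs with exactly one positive distance eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance eigenvalues of a connected graph are the eigenvalues of the matrix of distances between its vertices, and at least one of them is positive. We characterize, in terms of root lattices, all graphs for which exactly one is positive. Earlier characterizations required additional hypotheses, such as being bipartite or distance regular. We show that a graph with one positive distance eigenvalue is of negative type as soon as its diameter exceeds $86$, and that $86$ is best possible. We also prove that the property can be tested on principal submatrices of bounded order, and deduce that for some $\varepsilon>0$ no graph has its second largest distance eigenvalue in $(0,\varepsilon)$.
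\end{abstract}

\section{Introduction}\label{sintro}

The rows and columns of the \emph{distance matrix} $\D(G)$ of a connected graph $G$ are indexed by the vertices, and its $(v,w)$-entry is the number $d(v,w)$ of edges in a shortest path from $v$ to $w$. Graham and Pollak \cite{GP71} were led to this matrix by an addressing problem, and showed that for a tree it has exactly one positive eigenvalue. The same property has since been established for many individual families; see the surveys \cite{AH14,HR21}. Aalipour et al.\ \cite{A16} proved it for lollipops and barbells, and finished computing the spectra of the distance regular graphs that have it. The inertia of threshold graphs was studied recently in \cite{ST26}. Here we ask which graphs, with no further hypothesis, have exactly one positive distance eigenvalue.

These graphs form the largest class in the metric hierarchy
\[
\ell_1\text{-embeddable}\ \Rightarrow\ \text{hypermetric}\ \Rightarrow\ \text{negative type}\ \Rightarrow\ \text{one positive distance eigenvalue};
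\]
see \cite{DL97}. Each of the three smaller classes has a structure theorem. The $\ell_1$-graphs are the isometric subgraphs of products of halved cubes and cocktail party graphs \cite{DG93,S93}. For hypermetric graphs one also allows the Gosset graph as a factor \cite{TD87}. Graphs of negative type are those that can be represented in a root lattice \cite{DL97,TD87}. The largest class has been described in settings where it collapses to a smaller one, by Roth and Winkler \cite{RW86} for bipartite graphs and by Koolen and Shpectorov \cite{KS94} for distance regular graphs. In general the lattice generated by the edges is indefinite, so the classification of root lattices does not apply to it.

In Section \ref{sfactors} we reduce the problem to graphs that are irreducible in the sense of Graham and Winkler \cite{GW85}. In Section \ref{sstructure} we prove that an irreducible graph with an edge $uu'$ has one positive distance eigenvalue if and only if
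\[
d(v,w)=d(u,v)\,d(u',w)+d(u',v)\,d(u,w)-t_v\cdot t_w
\]
for some vectors $t_v$ in a root lattice. This gives a characterization for all graphs (Theorem \ref{thm:main}). Like the one for negative type, it is a representation theorem rather than a list of graphs. It contains as a special case the theorem of Cameron, Goethals, Seidel, and Shult \cite{CGSS76} that graphs with least adjacency eigenvalue at least $-2$ are represented in root lattices (Example \ref{ex:join}).

Section \ref{sdiam} shows that the top of the hierarchy collapses for large diameter. A graph of diameter at least $87$ has one positive distance eigenvalue if and only if it is of negative type (Theorem \ref{thm:86}), and this fails for diameter $86$ (Example \ref{ex:86}). The number arises as $2+84$, where $84$ comes from $1-\frac12-\frac13-\frac17=\frac1{42}$, as it does in Hurwitz's bound for automorphisms of Riemann surfaces.

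In Section \ref{slocal} we prove that a distance matrix with two positive eigenvalues has a principal submatrix of bounded order with two positive eigenvalues (Theorem \ref{thm:local}). Consequently the second largest distance eigenvalue of a graph cannot be positive and arbitrarily small (Corollary \ref{cor:gap}). We close this introduction by fixing terminology.

Unless stated otherwise, a graph $G=(V,E)$ is finite, simple, and connected, with at least two vertices. Its diameter is $\diam(G)$, its adjacency matrix is $\A(G)$, and $n_+(G)$ is the number of positive eigenvalues of $\D(G)$. Since $\D(G)$ is nonzero with zero trace, $n_+(G)\ge1$. We write $\bone$ for the all ones vector, $J$ for the all ones matrix, and $e_i$ for a standard basis vector. The graph $G$ is of \emph{negative type} if $c^T\D(G)c\le0$ whenever $\bone^Tc=0$. We call $G$ \emph{Lorentzian} if $n_+(G)=1$ and $G$ is not of negative type.

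The \emph{norm} of a vector is its inner product with itself. A \emph{root lattice} is a positive definite integral lattice, possibly zero, that is generated by its vectors of norm $2$, called \emph{roots}. By Witt's theorem it is an orthogonal sum of \emph{components} of types $A_n$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, and every root lies in one component. A component of type $A$ or $D$ embeds in some $\Z^N$, with roots of the form $\pm e_i\pm e_j$. A component of type $E$ has at most $240$ roots. The \emph{Weyl group} is generated by the reflections in the roots. A \emph{weight} is a vector in the real span of the lattice whose inner product with every root is an integer. See \cite[Chapter 4]{CS99} for these facts.

\section{Inertia and canonical factors}\label{sfactors}

Let $\nu(G)$ be the largest dimension of a subspace of $\bone^\perp$ on which the form $Q(c)=c^T\D(G)c$ is positive definite. Thus $G$ is of negative type if and only if $\nu(G)=0$. If there are a vector $w$ and a number $\kappa$ with
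\begin{equation}\label{eq:kappa}
\D(G)w=\kappa\bone,\qquad \bone^Tw=1,
\end{equation}
put $\kappa(G)=\kappa$, and otherwise put $\kappa(G)=\infty$. This is well defined, because two solutions satisfy $\kappa=w'^T\D(G)w=\kappa'$. The solutions $w$ are the critical points of $Q$ on the hyperplane $\bone^Tc=1$, and $\kappa(G)=Q(w)$.

The results of this section are elementary. The additivity of $\kappa$ over blocks goes back to Graham, Hoffman, and Hosoya \cite{GHH77}, and $\kappa$ is studied as the curvature index in \cite{RSS25}.

\begin{lem}\label{lem:inertia}
If $\kappa(G)\le0$ then $n_+(G)=\nu(G)$, and otherwise $n_+(G)=\nu(G)+1$. In particular, $G$ is Lorentzian if and only if $\nu(G)=1$ and $\kappa(G)\le0$. If $G$ is of negative type, then $\kappa(G)\ge\diam(G)/2$.
\end{lem}
\begin{proof}
If $w$ satisfies \eqref{eq:kappa}, then $\R^V=\bone^\perp\oplus\R w$ is a $Q$-orthogonal decomposition, and the formula for $n_+(G)$ follows.

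Suppose there is no solution, and fix $u\in V$. Since $Q(e_u+c)$ has no critical point on $\bone^\perp$, some $c_0\in\bone^\perp$ is $Q$-orthogonal to $\bone^\perp$ but not to $e_u$. Choose a positive definite subspace $P\subseteq\bone^\perp$ of dimension $\nu(G)$, and $w\in e_u+P$ that is $Q$-orthogonal to $P$. Then $w+\tau c_0$ is $Q$-orthogonal to $P$, and $Q(w+\tau c_0)>0$ for a suitable $\tau$. Hence $n_+(G)=\nu(G)+1$.

If $G$ is of negative type, then $Q$ is concave on the hyperplane $\bone^Tc=1$, so any critical value is its maximum. Thus $\kappa(G)\ge Q((e_u+e_v)/2)=d(u,v)/2$ for all $u,v$.
\end{proof}

Edges $ab$ and $a'b'$ are \emph{related} if $d(a,a')+d(b,b')\ne d(a,b')+d(b,a')$. Let $E_1,\dots,E_m$ be the classes of the transitive closure of this relation. The graph is \emph{irreducible} if $m=1$. The \emph{factor} $G_j$ is the simple graph obtained by contracting all edges outside $E_j$, and $\pi_j:V\to V(G_j)$ is the contraction map. Note that the edges of a triangle are related, while edges in different blocks are not.

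\begin{thm}\label{thm:GW}{\rm\cite{GW85}}
Each factor $G_j$ is irreducible, and $d(v,w)=\sum_{j}d_{G_j}(\pi_jv,\pi_jw)$ for all $v,w\in V$.
\end{thm}

\begin{prop}\label{prop:add}
We have $\nu(G)=\sum_j\nu(G_j)$ and $\kappa(G)=\sum_j\kappa(G_j)$. Hence $G$ is Lorentzian if and only if one factor is Lorentzian, the others are of negative type, and $\sum_j\kappa(G_j)\le0$.
\end{prop}
\begin{proof}
Extend $\pi_j$ linearly to a map $\R^V\to\R^{V(G_j)}$, and let $Q_j$ be the form of $G_j$. By Theorem \ref{thm:GW}, $Q(c)=\sum_jQ_j(\pi_jc)$. Each edge of $G_j$ is the image of an edge of $G$ that is contracted in every other factor. Therefore $c\mapsto(\pi_1c,\dots,\pi_mc)$ maps $\bone^\perp$ onto the product of the spaces $\bone^\perp$ of the factors, and likewise for the hyperplanes $\bone^Tc=1$. The first fact gives the formula for $\nu$. The second shows that $Q$ has a critical point on its hyperplane exactly when every $Q_j$ does, and that the critical values add. The last assertion follows from Lemma \ref{lem:inertia}.
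\end{proof}

\section{Structure of graphs having one positive distance eigenvalue}\label{sstructure}

Give $X=\R^V/\ker\D(G)$ the nondegenerate form $\ip{c}{c'}=-c^T\D(G)c'$, and let $x_v$ be the image of $e_v$, so that
\[
\ip{x_v}{x_w}=-d(v,w).
\]
The largest dimension of a negative definite subspace of $X$ is $n_+(G)$. Integer combinations of the $x_v$ have integer inner products and even norms. An \emph{edge vector} is a vector $x_b-x_a$ with $ab\in E$, and the \emph{steps} of a path $v_0,\dots,v_k$ are the edge vectors $x_{v_i}-x_{v_{i-1}}$. The following facts are immediate from the definitions.

\begin{obs}\label{obs:edge}
An edge vector $r$ has norm $2$, and $|\ip{x_v}{r}|\le1$ for all $v$. Two edges are related if and only if their vectors are not orthogonal. The steps of a shortest path are pairwise orthogonal. The graph is of negative type if and only if the form is positive semidefinite on the span of the edge vectors.
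\end{obs}

Fix an edge $uu'$. The plane $\Pi$ spanned by $x_u$ and $x_{u'}$ has one positive and one negative direction. Let $\E=\Pi^\perp$, and let $\bar y$ be the orthogonal projection of $y\in X$ onto $\E$. Then $n_+(G)=1$ if and only if $\E$ is positive definite, in which case we use the dot product notation in $\E$. If $\ip{y}{x_u}=0$, then $y-\bar y$ is a multiple of $x_u$, so $y$ and $\bar y$ have the same norm. Thus when $n_+(G)=1$, every $y\in X$ satisfies:
\begin{equation}\label{eq:P}
\text{if }\ip{y}{x_u}=0,\text{ then }\ip yy\ge0,\text{ with equality only if }y\in\R x_u.
\end{equation}
Lorentz space was applied to adjacency spectra by Neumaier and Seidel \cite{NS83}. The device of viewing vectors of norm $2$ from a vector of norm $0$ is familiar from Conway's work on the Leech lattice \cite[Chapters 26 and 27]{CS99}.

\subsection{Outward vectors}

An edge vector $x_b-x_a$ is \emph{outward} if $d(u,b)=d(u,a)+1$, that is, if its inner product with $x_u$ is $-1$. Let $Y\subseteq X$ be the set of outward vectors. If $r_1,\dots,r_k$ are the steps of a shortest path from $u$ to $v$, then they lie in $Y$ and $x_v=x_u+r_1+\dots+r_k$. In particular, every edge vector lies in the span of $Y$, and
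\begin{equation}\label{eq:012}
\sum_{i=1}^k\ip{r_i}{s}=\ip{x_v}{s}+1\in\{0,1,2\}\qquad\text{for all }s\in Y.
\end{equation}
A \emph{subsum} is the sum of any subset of the steps of a shortest path starting at $u$.

In the next two lemmas we assume only that \eqref{eq:P} holds for linear combinations of at most $2\diam(G)+1$ of the vectors $x_v$. This generality will be needed in Section \ref{slocal}.

\begin{lem}\label{lem:subsum}
If $p$ and $p'$ are distinct subsums, then $p-p'$ has positive norm.
\end{lem}
\begin{proof}
Let $p$ and $p'$ have $a$ and $a'$ terms, so that their norms are $2a$ and $2a'$. We may assume $a,a'\ge1$. The vectors $\xi=x_u+p$ and $\xi'=x_u+p'$ have norm $0$, and $\ip{\xi}{x_u}=-a$, $\ip{\xi'}{x_u}=-a'$. So $y=a'\xi-a\xi'$ is orthogonal to $x_u$, and
\[
0\le\ip yy=-2aa'\ip{\xi}{\xi'}=aa'\ip{p-p'}{p-p'}.
\]
Suppose equality holds. Then $y$ is a multiple of $x_u$ and is orthogonal to $\xi$, so $y=0$. A term $r$ of $p$ has $\ip{\xi}{r}=1$, which gives $a'=a\ip{\xi'}{r}$. Hence $a$ divides $a'$, and by symmetry $a=a'$. Now $y=0$ gives $p=p'$, a contradiction.
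\end{proof}

Outward vectors are subsums, so distinct $r,s\in Y$ satisfy $\ip rs\le1$. We say that they are \emph{linked} if $\ip rs=1$; equivalently, $r-s$ has norm $2$. This makes $Y$ into a graph, possibly disconnected. The following lemma is the main step of the paper.

\begin{lem}\label{lem:key}
Distinct components of $Y$ are orthogonal. If $G$ is irreducible, then $Y$ is connected.
\end{lem}
\begin{proof}
Let $Y'$ be a component and $Y''=Y\setminus Y'$, so that inner products between $Y'$ and $Y''$ are nonpositive. Given a shortest path from $u$ to $v$, let $p_v$ and $q_v$ be the sums of its steps in $Y'$ and $Y''$, respectively. Then $x_v=x_u+p_v+q_v$ and $\ip{p_v}{q_v}=0$. For shortest paths from $u$ to $v$ and to $w$, we obtain
\begin{equation}\label{eq:four}
2d(v,w)=\ip{p_v-p_w}{p_v-p_w}+\ip{q_v-q_w}{q_v-q_w}-2\ip{p_v}{q_w}-2\ip{p_w}{q_v}.
\end{equation}
Each of the four terms on the right, taken with its sign, is a nonnegative even integer; for the first two this follows from Lemma \ref{lem:subsum}. Taking $v=w$ and using that lemma again shows that $p_v$ and $q_v$ do not depend on the path chosen. If $vw$ is an edge, then one of the first two terms of \eqref{eq:four} vanishes, so $p_v=p_w$ or $q_v=q_w$.

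Now let $v,w$ be arbitrary, and follow a shortest path from $v$ to $w$. Each step changes only one of $p$ and $q$, so $p_w-p_v$ and $q_w-q_v$ are sums of disjoint sets of steps of this path. They are therefore orthogonal, which means that $\ip{p_v}{q_w}+\ip{p_w}{q_v}=0$. Both summands are nonpositive, so $\ip{p_v}{q_w}=0$ for all $v,w$.

Every vector in $Y'$ is the last step of a shortest path from $u$, so it has the form $p_b-p_a$. Similarly every vector in $Y''$ has the form $q_b-q_a$. Hence $Y'\perp Y''$. Moreover, no edge that changes $p$ is related to an edge that changes $q$. If $Y''\ne\emptyset$, then both kinds occur, and $G$ is not irreducible.
\end{proof}

\begin{rem}
In a bipartite graph all inner products of edge vectors are even, so no two outward vectors are linked. If $n_+(G)=1$, then the vectors in $Y$ are pairwise orthogonal by Lemma \ref{lem:key}, and $v\mapsto x_v-x_u$ embeds $G$ isometrically in a hypercube. This is the theorem of Roth and Winkler \cite{RW86}.
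\end{rem}

\subsection{The characterization}

\begin{thm}\label{thm:irred}
Let $G$ be an irreducible graph and let $uu'$ be any edge. Then $n_+(G)=1$ if and only if there are vectors $t_v$ $(v\in V)$ in a root lattice such that
\begin{equation}\label{eq:rep}
d(v,w)=d(u,v)\,d(u',w)+d(u',v)\,d(u,w)-t_v\cdot t_w\qquad\text{for all }v,w\in V.
\end{equation}
\end{thm}
\begin{proof}
Equation \eqref{eq:rep} expresses $\D(G)$ as $ab^T+ba^T$ minus a positive semidefinite matrix, so it implies $n_+(G)=1$.

Conversely, let $n_+(G)=1$ and put $t_v=\bar x_v\in\E$. Then $x_v=d(u',v)x_u+d(u,v)x_{u'}+t_v$, which gives \eqref{eq:rep}. Each $t_v$ is a sum of vectors $\bar r$ with $r\in Y$, and $\bar r=0$ for $r=x_{u'}-x_u$. By Lemma \ref{lem:key}, the group $R$ generated by the $\bar r$ is generated by the differences $\bar r-\bar s$ of linked pairs. Since $r-s$ is orthogonal to $x_u$, projection preserves the inner products of the vectors $r-s$. So the differences have norm $2$ and integer inner products, and $R$ is a root lattice.
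\end{proof}

\begin{thm}\label{thm:main}
A graph $G$ has exactly one positive distance eigenvalue if and only if one of the following holds.
\begin{enumerate}
\item[\rm(1)] There are vectors $t_v$ in a root lattice with $2d(v,w)=|t_v-t_w|^2$ for all $v,w\in V$.
\item[\rm(2)] The factors of $G$ can be ordered so that $G_1$ has a representation \eqref{eq:rep} in a root lattice, each of $G_2,\dots,G_m$ satisfies condition {\rm(1)}, and $\kappa(G_1)+\dots+\kappa(G_m)\le0$.
\end{enumerate}
Condition {\rm(1)} describes the graphs of negative type and condition {\rm(2)} the Lorentzian graphs.
\end{thm}
\begin{proof}
Squared Euclidean distances are of negative type. Conversely, if $G$ is of negative type, then the edge vectors generate a root lattice modulo the radical of their span, and the images of the $x_v-x_u$ satisfy condition (1); this is the argument of \cite{TD87}.

A Lorentzian graph satisfies condition (2) by Proposition \ref{prop:add} and Theorem \ref{thm:irred}. If condition (2) holds, then $n_+(G_1)=1$, and $\kappa(G_1)\le0$ because the other terms of the sum are positive. So $G_1$ is Lorentzian by Lemma \ref{lem:inertia}, and $G$ is Lorentzian by Proposition \ref{prop:add}.
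\end{proof}

\begin{ex}\label{ex:join}
Let $H$ be any graph, not necessarily connected, and let $K_2\vee H$ be obtained by joining both ends of a new edge $uu'$ to every vertex of $H$. Its triangles show that $K_2\vee H$ is irreducible. On $V(H)$, equation \eqref{eq:rep} says that the $t_v$ have Gram matrix $\A(H)+2I$. So $n_+(K_2\vee H)=1$ exactly when the least eigenvalue of $\A(H)$ is at least $-2$, and Theorem \ref{thm:irred} becomes the representation theorem of \cite{CGSS76}.
\end{ex}

\section{Diameters of Lorentzian graphs}\label{sdiam}

Until Section \ref{ss86}, $G$ is an irreducible graph with $n_+(G)=1$. We keep the notation $u$, $u'$, $Y$, $\E$, and $R$ from Section \ref{sstructure}. The lattice $R$ spans $\E$, and
\begin{equation}\label{eq:points}
\ip rs=2-\tfrac12|\bar r-\bar s|^2\qquad(r,s\in Y).
\end{equation}

\begin{lem}\label{lem:sphere}
Suppose the points $\bar r$ $(r\in Y)$ are equidistant from $f\in\E$. Then the vectors $\bar r-f$ are weights of $R$, lie in one orbit of the Weyl group, and have nonzero projection on every component of $R$.
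\end{lem}
\begin{proof}
Let $r,s$ be linked and put $\beta=\bar s-\bar r$. The hypothesis gives $\beta\cdot(\bar r-f)=-1$. So $\beta\cdot f\in\Z$, and the reflection in $\beta$ takes $\bar r-f$ to $\bar s-f$. The assertions follow because $Y$ is connected, these roots $\beta$ generate $R$, and the Weyl group preserves the norm of the projection on each component.
\end{proof}

\subsection{Irreducible graphs of large diameter}

\begin{prop}\label{prop:18}
An irreducible Lorentzian graph has diameter at most $18$.
\end{prop}
\begin{proof}
Suppose $k=\diam(G)\ge19$; we show that $G$ is of negative type. Choose $u$ to be the start of a shortest path with steps $r_1,\dots,r_k$. Put $p_i=\bar r_i$ and $c=\frac1k\sum_ip_i$. By \eqref{eq:points}, $|p_i-p_j|^2=4$ for $i\ne j$, so the vectors $p_i-c$ have Gram matrix $2(I-J/k)$. Hence
\begin{equation}\label{eq:var}
|p_i-c|^2=2-\frac2k,\qquad \frac1k\sum_{i=1}^k\big(y\cdot(p_i-c)\big)^2\le\frac{2|y|^2}{k}\quad\text{for every vector }y.
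\end{equation}
For $s\in Y$, the mean of $|\bar s-p_i|^2$ equals $|\bar s-c|^2+2-2/k$. By \eqref{eq:012} and \eqref{eq:points} it lies in $[4-4/k,4]$. Thus
\begin{equation}\label{eq:near}
2-\frac2k\le|\bar s-c|^2\le2+\frac2k\qquad(s\in Y).
\end{equation}
We shall round $c$ to an exact center, using the following fact: if the mean of a list of integers is at distance $\delta$ from $\Z$, then their variance is at least $\delta(1-\delta)$. (Average the inequality $(y-n)(y-n-1)\ge0$ over the list, where $n$ is the integer part of the mean.)

First we show that $R$ has no component of type $E$. For a root $\beta$, the integers $\beta\cdot p_i$ have variance at most $4/k<2/9$, so $\beta\cdot c$ is at distance less than $1/3$ from $\Z$. Choose a system of simple roots, and let $f$ be the weight with $|\beta\cdot(c-f)|<1/3$ for every simple root $\beta$. This inequality then holds for all roots. Indeed, a nonsimple positive root is the sum of a simple root and a positive root of smaller height, so by induction $|\beta\cdot(c-f)|<2/3$, and $\beta\cdot(c-f)$ is at distance less than $1/3$ from $\Z$.

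If $r,s$ are linked and $\beta=\bar s-\bar r$, then
\[
|\bar s-f|^2-|\bar r-f|^2=|\bar s-c|^2-|\bar r-c|^2+2\beta\cdot(c-f).
\]
The left side is an even integer, and the right side has absolute value less than $4/k+2/3$. So both vanish, and Lemma \ref{lem:sphere} applies to $f$. For every root $\beta$,
\begin{equation}\label{eq:third}
\frac1k\sum_{i=1}^k\big(\beta\cdot(p_i-f)\big)^2<\frac29+\frac19=\frac13.
\end{equation}
Suppose there is a component $E_n$. The projection $t$ of $p_i-f$ on it is a nonzero weight, so $|t|^2\ge4/3$. Since the Weyl group of $E_n$ acts irreducibly, the mean of $(\beta\cdot t)^2$ over the roots $\beta$ of $E_n$ is $2|t|^2/n\ge1/3$. This holds for every $i$, contradicting \eqref{eq:third}.

We may therefore assume $R\subseteq\Z^N$. Let $z\in\Z^N$ be nearest to $c$, and put $g=c-z$. Let $\sigma_j^2$ be the variance of the $j$th coordinates of the $p_i$. By \eqref{eq:var}, $\sigma_j^2\le2/19<7/64$ and $\sum_j\sigma_j^2<2$. Since $|g_j|(1-|g_j|)\le\sigma_j^2$, we get $|g_j|<1/8$ and $g_j^2\le\sigma_j^2/7$, so $|g|^2<2/7$. For $s\in Y$ the integer vector $t=\bar s-z$ satisfies $|t\cdot g|\le|t|^2/8$, and hence
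\[
\tfrac34|t|^2\le|\bar s-c|^2\le\tfrac54|t|^2+\tfrac27.
\]
Together with \eqref{eq:near}, this forces $|t|^2=2$. Now \eqref{eq:points} gives $\ip rs=(\bar r-z)\cdot(\bar s-z)$ for all $r,s\in Y$. The form is thus positive semidefinite on the span of $Y$, and $G$ is of negative type.
\end{proof}

We do not claim that $18$ is best possible.

\subsection{A Hurwitz bound}

\begin{lem}\label{lem:hurwitz}
Let $\mu$ be a weight of a root lattice, with nonzero projection on every component. If $2<|\mu|^2<2+\frac1{30}$, then the lattice is $A_1\oplus A_2\oplus A_6$ and the projections have norms $\frac12,\frac23,\frac67$. In particular, $|\mu|^2=2+\frac1{42}$.
\end{lem}
\begin{proof}
The nontrivial cosets of a component in its weight lattice have the following minimal norms \cite[Chapter 4]{CS99}: $j(m-j)/m$ with $0<j<m$ for $A_{m-1}$; $1$ and $m/4$ for $D_m$; $4/3$ for $E_6$; and $3/2$ for $E_7$. Norms in one coset differ by even integers. So a nonzero weight of norm less than $5/2$ has norm $2$ or one of these values.

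The values below $1$ are the numbers $1-1/m$, and $1-1/m$ occurs only for $A_{m-1}$. The values in $[1,8/5)$ are
\begin{equation}\label{eq:list}
1,\quad\tfrac65,\quad\tfrac54,\quad\tfrac43,\quad\tfrac{10}7,\quad\tfrac32,\quad\tfrac{14}9,
\end{equation}
and consecutive ones differ by at least $1/20$. The least value above $2$ is $21/10$.

Write $|\mu|^2$ as the sum of the norms of the projections. There must be more than one term. If there are two, then the larger is at least $6/5$, so the smaller is less than $5/6$ and is one of $\frac12,\frac23,\frac34,\frac45$. The larger then exceeds one of $\frac32,\frac43,\frac54,\frac65$ by less than $1/30$, contrary to \eqref{eq:list}. If there are at least four terms, or three terms of which one is at least $1$, then the sum is either $2$ or at least $2+\frac16$.

So there are three terms $1-\frac1p$, $1-\frac1q$, $1-\frac1r$ with $2\le p\le q\le r$ and $0<1-\frac1p-\frac1q-\frac1r<\frac1{30}$. Positivity excludes $q=2$. A positive value of this expression is at least $\frac1{12}$ if $p\ge3$, at least $\frac1{20}$ if $p=2$ and $q\ge4$, and at least $\frac1{24}$ if $(p,q)=(2,3)$ and $r\ge8$. This leaves $(2,3,7)$.
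\end{proof}

\begin{prop}\label{prop:42}
Let $G$ be an irreducible Lorentzian graph. Then either $-30\le\kappa(G)\le0$, or $\kappa(G)=-42$ and $\diam(G)=2$.
\end{prop}
\begin{proof}
Suppose $\kappa=\kappa(G)<-30$, and let $\omega\in X$ be the image of a solution of \eqref{eq:kappa}. Then $\ip\omega{x_v}=-\kappa$ for all $v$, and $\ip\omega\omega=-\kappa$. So $\omega=\kappa(x_u+x_{u'}+\mu)$ for some $\mu\in\E$ with
\[
|\mu|^2=2-1/\kappa.
\]
Each $r\in Y$ has norm $2$ and $\ip r{x_u}=-1$, so $r=x_{u'}-x_u+\frac12|\bar r|^2x_u+\bar r$. The equation $\ip\omega r=0$ therefore reads $|\bar r-\mu|=|\mu|$. By Lemmas \ref{lem:sphere} and \ref{lem:hurwitz}, $\kappa=-42$ and $R=A_1\oplus A_2\oplus A_6$.

The Weyl orbit of a weight of norm $1-1/m$ in $A_{m-1}$ consists of $m$ points at mutual squared distance $2$. So we may identify $Y$ with a set of triples over alphabets of sizes $2$, $3$, and $7$. By \eqref{eq:points},
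\[
\ip rs=(\text{number of positions in which $r$ and $s$ agree})-1.
\]
No position is constant on $Y$, because the differences $\bar r-\bar s$ generate $R$. All of this holds for every choice of the edge $uu'$.

Complete graphs are of negative type, so $\diam(G)\ge2$. Suppose $\diam(G)\ge3$, and choose $u$ to be the start of a shortest path with steps $r_1,r_2,r_3$. Any two of these triples agree in exactly one position. By \eqref{eq:012}, each $s\in Y$ has a total of $3$, $4$, or $5$ agreements with them. If all three agree in one position, then they are pairwise different in each of the other two. A triple $s\in Y$ that differs from them in the common position then has at most two agreements, which is impossible. So after permuting positions and renaming symbols,
\[
r_1=(1,0,0),\qquad r_2=(0,1,0),\qquad r_3=(0,0,1).
\]
Each $0$ in a triple now contributes two agreements, each $1$ contributes one, and other symbols contribute none.

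Let $Z$ consist of $(1,1,1)$ and all triples with exactly two zeros. We claim that $Y\subseteq Z$. Otherwise there is a shortest path from $u$ whose last step $s$ is its only step outside $Z$. Counting agreements shows that $s$ has exactly one $0$ and at least one $1$. By symmetry let $s=(0,1,j)$ with $j\ne0$, so $\ip s{r_1}=-1$. Apply \eqref{eq:012} to this path and the outward vector $r_1$. Some earlier step $r\in Z$ must have $\ip r{r_1}>0$, so $r=(i,0,0)$ with $i\ne0$. But then $\ip rs=-1$, whereas the steps of a shortest path are orthogonal. This proves the claim.

In $Z$, triples of the form $(i,0,0)$ are linked only to each other. So $r_1$ and $r_2$ lie in different components of $Y$, contrary to Lemma \ref{lem:key}.
\end{proof}

\subsection{The largest diameter}\label{ss86}

\begin{thm}\label{thm:86}
A Lorentzian graph has diameter at most $86$ and at most $85$ factors, and both bounds are attained. Thus for a graph $G$ of diameter at least $87$ the following are equivalent: $G$ has exactly one positive distance eigenvalue; $G$ is of negative type; $2\D(G)$ is the matrix of squared distances of a subset of a root lattice.
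\end{thm}
\begin{proof}
Let $G$ be Lorentzian with factors $G_1,\dots,G_m$, where $G_1$ is the Lorentzian factor. By Lemma \ref{lem:inertia} and Proposition \ref{prop:add},
\[
m-1\le\sum_{j\ge2}\diam(G_j)\le2\sum_{j\ge2}\kappa(G_j)\le-2\kappa(G_1).
\]
Proposition \ref{prop:42} gives $m\le85$. Theorem \ref{thm:GW} and Propositions \ref{prop:18} and \ref{prop:42} give
\[
\diam(G)\le\diam(G_1)-2\kappa(G_1)\le\max\{18+60,\ 2+84\}=86.
\]
The equivalences follow from Theorem \ref{thm:main}, and the next example attains both bounds.
\end{proof}

\begin{ex}\label{ex:86}
Let $H$ be a disjoint union of cliques of orders $m_i$, and put $\sigma=\sum_im_i/(m_i+1)$. By Example \ref{ex:join}, $n_+(K_2\vee H)=1$. The equation $\D(K_2\vee H)w=\kappa\bone$ holds exactly when $w$ equals $\kappa/(m_i+1)$ on the $i$th clique and $\kappa(1-\sigma)$ at $u$ and $u'$. Hence
\[
\kappa(K_2\vee H)=\frac1{2-\sigma},
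\]
read as $\infty$ when $\sigma=2$. So $K_2\vee H$ is Lorentzian if $\sigma>2$, and of negative type otherwise.

The graph $B=K_2\vee(K_1\cup K_2\cup K_6)$ has $11$ vertices and $\kappa(B)=-42$. Attach a path with $\ell$ edges at a vertex other than $u$ and $u'$. The resulting graph has diameter $\ell+2$, and its factors are $B$ and $\ell$ copies of $K_2$. Since $\kappa(K_2)=\frac12$, it is Lorentzian for $\ell\le84$ and has two positive distance eigenvalues for $\ell\ge85$.
\end{ex}

\section{Principal submatrices and the second distance eigenvalue}\label{slocal}

By interlacing, a principal submatrix of $\D(G)$ with two positive eigenvalues certifies that $n_+(G)\ge2$. In this section we show that there is always such a certificate of bounded order. We start from the corresponding result for signed graphs.

\begin{thm}\label{thm:V}{\rm\cite{V87}}
Let $M$ be a symmetric matrix with diagonal entries $2$ and off-diagonal entries in $\{0,\pm1\}$. If every principal submatrix of order at most $10$ is positive semidefinite, then so is $M$.
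\end{thm}

We need a version that allows a bounded number of other diagonal entries.

\begin{lem}\label{lem:local}
For every integer $b\ge2$ there is a constant $C(b)$ with the following property. Let $M$ be a symmetric integer matrix with entries in $[-b,b]$ and at most $b$ diagonal entries different from $2$. If every principal submatrix of order at most $C(b)$ is positive semidefinite, then so is $M$.
\end{lem}
\begin{proof}
Otherwise there is a sequence of such matrices $M=M_n$, none positive semidefinite, in which all principal submatrices of $M_n$ of order at most $n$ are positive semidefinite. We take $n$ large and pass to subsequences freely. Call an index \emph{special} if its diagonal entry is not $2$.

If two nonspecial indices have entry $\pm2$, then the submatrices of order $3$ show that their rows agree up to sign, and we delete one of them. By Theorem \ref{thm:V}, the remaining nonspecial indices can be identified with roots in a root lattice, no two equal up to sign. Split them into classes, the connected components of the relation of nonorthogonality. Delete every class whose entries against all special indices vanish, since it forms a positive semidefinite direct summand. A special index has nonzero entries against at most $2b$ classes, because roots from $2b+1$ such classes would give a Schur complement at most $b-(2b+1)/2<0$. So at most $2b^2$ classes remain.

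Along a subsequence, each class has constant size or size tending to infinity. Declare the indices in classes of constant size to be special as well; we may assume the set $F$ of special indices is fixed. The other classes are eventually too large to be of type $E$. Write their roots as vectors $\pm e_i\pm e_j\in\Z^N$, using disjoint coordinates for different classes and no unused coordinates. Let $\Gamma$ be the graph on $\{1,\dots,N\}$ whose edges are the supports of these roots. Each edge supports at most two roots, so the orders of all components of $\Gamma$ tend to infinity.

Put $L=16b+1$. Call a set $U$ of coordinates \emph{thick} if $|U|\le(4b+1)L$ and each component of $\Gamma[U]$ has at least $L$ vertices. Fix $a\in F$. We claim that for thick $U$ there is a unique $z\in\Z^U$ with $|z|^2\le4b$ and $z\cdot\beta=M_{a\beta}$ for each of our roots $\beta$ supported in $U$.

The principal submatrix on $a$ and these roots has bounded order, so it is positive semidefinite. Hence the equations have a real solution $y$ with $|y|^2\le b$. On a component of $\Gamma[U]$, all coordinates of $y$ are at the same distance $\delta$ from $\Z$, and $L\delta^2\le b$ gives $\delta<1/4$. Round $y$ to the nearest integer vector $z$. Then $(z-y)\cdot\beta$ is an integer of absolute value less than $1$, so $z$ is a solution, and $|z|^2\le4|y|^2\le4b$. The difference of two such solutions has norm at most $16b<L$, and its entries have constant absolute value on each component. So it is zero, proving the claim.

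Every vertex and every edge of $\Gamma$ lies in a connected set of $L$ vertices, and a union of at most $4b+1$ such sets is thick. By uniqueness, the solutions on these sets fit together to give $z_a\in\Z^N$ with $z_a\cdot\beta=M_{a\beta}$ for all our roots $\beta$. Any $4b+1$ coordinates lie in a thick set, so $z_a$ has at most $4b$ nonzero coordinates and $|z_a|^2\le4b$.

The integer matrix $S=[M_{aa'}-z_a\cdot z_{a'}]_{a,a'\in F}$ is bounded, so we may assume it is independent of $n$. Now $M$ is the sum of $S\oplus0$ and the Gram matrix of the vectors $z_a$ and the roots. Hence $S$ is not positive semidefinite; fix $\xi$ with $\xi^TS\xi=-1$. The vector $z=\sum_a\xi_az_a$ has support of bounded size, and $\sum_i|z_i|\le K$ for a constant $K$. Choose a set $U$ of bounded size that contains this support, such that every component of $\Gamma[U]$ has more than $K^2$ vertices. The orthogonal complement in $\R^U$ of our roots supported in $U$ is spanned by $\pm1$ vectors on distinct components. So $z$ is at distance less than $1$ from the span of these roots. It follows that the principal submatrix on $F$ and these roots is not positive semidefinite. Its order is bounded, a contradiction.
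\end{proof}

\begin{cor}\label{cor:z}
There is an integer $h$ such that every graph not of negative type has a vector $z\in X$ that is a sum of at most $h$ edge vectors and satisfies $\ip zz\le-2$. In particular, $|\ip z{x_v}|\le h$ for all $v$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:local} with $b=2$ to the Gram matrix of the edge vectors. It has a principal submatrix of bounded order that is not positive semidefinite. There are finitely many possibilities for this submatrix, and each takes a negative even value on some integer vector.
\end{proof}

\begin{thm}\label{thm:local}
There is an absolute constant $C$ such that a graph $G$ has exactly one positive distance eigenvalue if and only if every principal submatrix of $\D(G)$ of order at most $C$ has at most one positive eigenvalue.
\end{thm}
\begin{proof}
Necessity follows from interlacing. For sufficiency, take $C$ large in terms of $h$, and suppose that no $C$ of the vectors $x_v$ span a space containing a negative definite plane. We may assume that $G$ is not of negative type, and take $z$ from Corollary \ref{cor:z}. If $y$ is a combination of at most $C-2h$ of the $x_v$, then
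\begin{equation}\label{eq:plane}
|\ip yz|\le h\quad\text{implies}\quad\ip yy\ge-h^2/2,
\end{equation}
since otherwise $y$ and $z$ span a negative definite plane. Taking $y=(x_v+x_w)/2$ gives $\diam(G)\le h^2$.

Fix an edge $uu'$, and let $y$ be a combination of at most $C-3$ of the $x_v$. Since $\Pi$ contains a vector of negative norm, the form is positive semidefinite on the span of $\bar y$ and $\bar x_v$, for each $v$. So $\bar y$ has nonnegative norm, and if the norm is zero, then $\bar y$ is orthogonal to every $x_v$ and thus vanishes. Hence \eqref{eq:P} holds for $y$. As the diameter is bounded, Lemmas \ref{lem:subsum} and \ref{lem:key} apply, and the components $Y_1,\dots,Y_m$ of $Y$ are pairwise orthogonal. Choose $\alpha_j\in Y_j$.

The vector $z$ is a combination of at most $2h^3$ outward vectors, so all but at most $2h^3$ of the $\alpha_j$ are orthogonal to $z$. Suppose $\alpha_1,\dots,\alpha_\ell$ are orthogonal to $z$, with $\ell=h^2+1$. Then $y=x_u+\frac12(\alpha_1+\dots+\alpha_\ell)$ has norm $-\ell/2$, contrary to \eqref{eq:plane}. Thus $m\le2h^3+h^2$.

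The hyperplane $x_u^\perp$ is spanned by $x_u$, the differences $r-s$ of linked pairs, and the vectors $\alpha_j-\alpha_1$ for $j\ge2$. Let $M$ be the Gram matrix of the last two families. Its entries are integers of absolute value at most $8$, and all but $m-1$ of its diagonal entries equal $2$. Each of these vectors involves at most four of the $x_v$, so by \eqref{eq:P} every principal submatrix of $M$ of order at most $(C-3)/4$ is positive semidefinite. By Lemma \ref{lem:local}, so is $M$. The form is therefore positive semidefinite on a hyperplane of $X$, and $n_+(G)=1$.
\end{proof}

The proof gives no explicit value of $C$, but it cannot be small.

\begin{ex}
Attach $85$ leaves at the vertex $u$ of the graph $B$ in Example \ref{ex:86}. The result has $96$ vertices and two positive distance eigenvalues. Deleting a vertex other than $u$ does not change the remaining distances. It leaves a Lorentzian graph if the vertex is a leaf. Otherwise it leaves a graph of negative type, because either all blocks are cliques or $\sigma$ drops to at most $2$. Hence $C\ge95$.
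\end{ex}

\begin{cor}\label{cor:gap}
There is an absolute constant $\varepsilon>0$ such that the second largest distance eigenvalue $\theta_2$ of every graph satisfies $\theta_2\le0$ or $\theta_2\ge\varepsilon$.
\end{cor}
\begin{proof}
Suppose $\theta_2>0$. If $\diam(G)\le2h^2$, then by Theorem \ref{thm:local} the matrix $\D(G)$ has a principal submatrix with two positive eigenvalues that belongs to a fixed finite set. Interlacing gives a lower bound for $\theta_2$.

Otherwise choose $v,w$ with $d(v,w)\ge2h^2+1$, and put $e=e_v+e_w$. Since $G$ is not of negative type, Corollary \ref{cor:z} gives $c\in\R^V$ of Euclidean length at most $2h$ with $Q(c)\ge2$ and $|c^T\D(G)e|\le2h$. For real $\alpha,\beta$,
\[
Q(\alpha c+\beta e)\ge2\alpha^2-4h|\alpha\beta|+(4h^2+2)\beta^2\ge\alpha^2+\beta^2\ge\frac{|\alpha c+\beta e|^2}{4h^2+2}.
\]
In particular $c$ and $e$ are independent, and the Courant--Fischer theorem gives $\theta_2\ge1/(4h^2+2)$.
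\end{proof}

\end{document}
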